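\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\textup{Br}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Res}{\textup{Res}}
\newcommand{\inv}{\textup{inv}}
\newcommand{\BM}{Brauer\textendash Manin\ }
\newcommand{\A}{\mathbf{A}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\title[Undecidability of the Brauer\textendash Manin obstruction]
{Undecidability of the Brauer\textendash Manin obstruction for $S$-integral points}
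\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{\BM obstruction, integral points, Hasse principle, undecidability}
\thanks{\textit{MSC 2020} : 14G12 11G35 11U05 14F22}

\begin{abstract}
Let $K$ be a number field and $S$ a non-empty finite set of finite places. We prove that no algorithm decides whether a smooth affine scheme has a \BM obstruction to the existence of $S$-integral points. This already happens in one family of complements of hypersurfaces in affine space, all of which violate the Hasse principle for $S$-integral points. The result is unconditional. The case of proper varieties remains open.
\end{abstract}

\maketitle

\section{Introduction}
Since Legendre, the first test applied to a Diophantine equation has been its solubility in real numbers and in congruences. By the work of A. Tarski and J. Ax \cite{Ax}, an algorithm can carry out this test. On the other hand, no algorithm decides solubility in integers \cite{DPR,Mat}. The \BM obstruction lies between these two problems.

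Let $K$ be a number field, $S$ a finite set of finite places, and $\O_{K,S}$ the ring of $S$-integers. Let $\X$ be a separated $\O_{K,S}$-scheme of finite type whose generic fiber $X$ is smooth and geometrically integral. Writing $\infty_K$ for the set of archimedean places, put
$$\X(\A_{K,S})=\prod_{v\in S\cup\infty_K}X(K_v)\times\prod_{v\notin S\cup\infty_K}\X(\O_v).$$
A class $\alpha\in\Br(X)$ pairs with a family $(P_v)$ by $\sum_v\inv_v\,\alpha(P_v)\in\Q/\Z$. The families orthogonal to $\Br(X)$ form the \emph{\BM set}, and
$$\X(\O_{K,S})\subset\X(\A_{K,S})^{\Br}\subset\X(\A_{K,S})^{\Br_1}\subset\X(\A_{K,S}),$$
where $\Br_1(X)$ is the kernel of $\Br(X)\to\Br(X_{\overline K})$. For proper $\X$ this is Manin's obstruction to rational points. For integral points it has been developed by J.-L. Colliot-Th\'el\`ene and F. Xu \cite{CTX}, by D. Harari \cite{Harari}, and by Harari and J. F. Voloch \cite{HV}. Much of its interest comes from the hope that it can be computed.

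\begin{ques}\label{mainquestion}
Is there an algorithm which, given $\X$, decides whether $\X(\A_{K,S})^{\Br}$ is empty?
\end{ques}

Positive answers are known for restricted classes. A. Kresch and Yu. Tschinkel \cite{KT} compute the algebraic part of the obstruction for smooth projective varieties whose geometric Picard group is torsion free and explicitly given. With B. Hassett \cite{HKT}, they compute the whole obstruction for K3 surfaces of degree two. We know of no earlier negative answer, for any $K$ and $S$.

The undecidability of Hilbert's tenth problem does not by itself answer the question. It does answer the analogous question for \emph{rational} points on open varieties over $\Q$. Indeed, a subvariety of $\Gm^n$ over $\Q$ with non-empty \BM set has a rational point, by class field theory, and the existence of rational points was recently shown to be undecidable by OpenAI \cite{OpenAI} and by M. Bhargava and A. Burungale \cite{BB}. But this argument only makes \emph{invertible} functions take global values. For integral points it produces $S$-units, and gives no access to arbitrary integers.

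\textbf{Main results.}
We answer Question \ref{mainquestion} negatively for every $K$ and every non-empty $S$, for instance over $\Z[1/2]$.

\begin{thm}[Theorem \ref{main}]\label{mainintro}
Let $K$ be a number field, $S$ a non-empty finite set of finite places, and $A\subset\N$ a recursively enumerable set. There exist $\pi\in\O_K$ and $f\in\O_{K,S}[c,z_1,\ldots,z_M]$ such that, for every $n\in\N$, the complement $\X_n$ of the hypersurface $f(\pi^n,z)=0$ in $\Aff^M_{\O_{K,S}}$ has the following properties:
\newline\indent - $\X_n(\A_{K,S})\neq\emptyset$ and $\X_n(\O_{K,S})=\emptyset$;
\newline\indent - if $n\in A$, then $\X_n(\A_{K,S})^{\Br}\neq\emptyset$;
\newline\indent - if $n\notin A$, then $\X_n(\A_{K,S})^{\Br_1}=\emptyset$.
\end{thm}

Taking $A$ non-recursive, we get counterexamples to the integral Hasse principle, of fixed dimension and bounded degree, for which one cannot decide whether the \BM obstruction explains the failure.

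The proof has two steps. In \S\ref{arithmetic} we study equations in which some unknowns lie in the id\`elic closure of a group of $S$-units and the others are local. This closure contains powers of units with $\ell$-adic exponents. Local conditions at all places detect the multiplication of these exponents, and the norms of $S$-units single out $\Z$ inside $\Z_\ell$. In \S\ref{geometry} we make such a system a special fiber of a smooth variety, in such a way that the fiber contributes no Brauer classes of its own. This step adapts a method of B. Poonen \cite{Poonen}.

The theorem does not cover proper varieties or the case $S=\emptyset$; see \S\ref{compact}.

\section{Preliminaries}\label{preliminaries}
We fix $K$ and $S\neq\emptyset$. This section collects notation and known results.

For a finite extension $E|K$, we also write $S$ for the set of places of $E$ above $S$. Put
$$R_E=\prod_{w\in S}E_w\times\prod_{w\notin S\cup\infty_E}\O_w .$$
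The group $R_E^*$ is open in the group of finite id\`eles of $E$. Let $\Lambda_E$ be the closure of $\O_{E,S}^*$ in $R_E^*$. It is the intersection of $R_E^*$ with the closure of $E^*$. Since $\prod_w\O_w^*$ is open and compact, we have
\begin{equation}\label{closure}
\Lambda_E=\O_{E,S}^*\cdot\overline{\O_E^*},
\end{equation}
and $\overline{\O_E^*}$ is the image of the profinite completion of $\O_E^*$. By continuity, the norm from finite id\`eles of $E$ to finite id\`eles of $\Q$ sends $\overline{\O_E^*}$ into the diagonal subgroup $\{\pm1\}$. Let $S_0$ be the set of primes below $S$. Then
\begin{equation}\label{norm}
N_{E|\Q}(\Lambda_E)\subset\Z[1/S_0]^*\qquad\text{(diagonally embedded).}
\end{equation}

We use freely that the evaluation of a Brauer class is locally constant on local points, and that the pairing with it is locally constant on adelic points \cite[\S10.5, \S13.3]{CTS}. The following is a very special case of the results of \cite{Harari}.

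\begin{prop}\label{torus}
Let $T=(\Res_{E|K}\Gm)^m$, and let $t\in T(\A_K)$ be an adelic point whose finite part $t_f$ lies in $(R_E^*)^m$.
\begin{enumerate}
\item If $t$ is orthogonal to $\Br_1(T)$, then $t_f\in\Lambda_E^m$.
\item If $E$ is totally imaginary and $t_f\in\Lambda_E^m$, then $t$ is orthogonal to $\Br(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\chi\in H^1(E,\Q/\Z)$, and let $\tau_j:T_E\to\Gm$ be the $j$-th tautological character. The corestriction of $(\chi,\tau_j)$ lies in $\Br_1(T)$. Its pairing with $t$ is the value of $\chi$ on the Artin symbol of the id\`ele $t_j$. So $t_j$ lies in the kernel of the Artin map. This kernel is the closure of the product of $E^*$ and the identity component of the archimedean id\`eles. Hence the finite part of $t_j$ lies in the closure of $E^*$.

(2) The pairing with a given class is locally constant and vanishes on $T(K)$. It does not depend on the archimedean components, because $T(K_v)$ is connected for $v\in\infty_K$. As $t_f$ is a limit of points of $T(K)$, the pairing vanishes at $t$.
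\end{proof}

\begin{lem}\label{kummer}
Let $e$ be the number of roots of unity in $E$, and let $k\mid k'$ be positive integers. The kernel of $E^*/E^{*k}\to E(\mu_{k'})^*/E(\mu_{k'})^{*k}$ is killed by $e$.
\end{lem}

\begin{proof}
The kernel is $H^1(G,\mu_k)$ with $G=\Gal(E(\mu_{k'})|E)$. An element $\sigma\in G$ acts on $\mu_k$ as an integer $n_\sigma$. As $G$ is abelian, $n_\sigma-1$ kills $H^1(G,\mu_k)$. The greatest common divisor of $k$ and all the $n_\sigma-1$ is the order of $\mu_k(E)$, which divides $e$.
\end{proof}

Besides class field theory and the Chebotarev density theorem, we need the three theorems below. The last two are not needed over $\Z[1/2]$.

\begin{thm}[Davis, Putnam, Robinson, Matiyasevich \cite{DPR,Mat}]\label{dprm}
For every recursively enumerable set $A\subset\N$ there is $Q\in\Z[n,\nu_1,\ldots,\nu_k]$ such that, for $n\in\N$, we have $n\in A$ if and only if $Q(n,\nu)=0$ has a solution $\nu\in\Z^k$.
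\end{thm}

\begin{thm}[Mahler \cite{Mahler}]\label{mahler}
Let $\ell$ be an odd prime, and let $u,u'\in1+\ell\Z_\ell$ be algebraic over $\Q$, with $u\neq1$. If $u'=u^\nu$ with $\nu\in\Z_\ell$, then $\nu$ is rational or transcendental.
\end{thm}

\begin{thm}[Evertse\textendash Gy\H{o}ry \cite{EG}, Ru\textendash Wong \cite{RW}]\label{hyperplanes}
Let $h_0,\ldots,h_{2d}$ be linear forms over $\Q$ in $d+1$ variables, any $d+1$ of which are independent. There are only finitely many points of $\mathbb{P}^d(\Q)$ at which all the ratios $h_j/h_0$ lie in $\Z[1/S_0]^*$.
\end{thm}

\section{Equations over the closure of the $S$-units}\label{arithmetic}
Fix a prime $p_0\geq7$ unramified in $K$, and put $L=K(\zeta_{p_0})$. This field is totally imaginary of degree at least $6$ over $\Q$, and $\O_L=\O_K[\zeta_{p_0}]$ is free over $\O_K$. We abbreviate $R=R_L$ and $\Lambda=\Lambda_L$. The purpose of this section is the following theorem.

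\begin{thm}\label{system}
Let $A\subset\N$ be recursively enumerable. There exist $\pi\in\O_K$ and a finite system $\Sigma(c)$ of polynomial equations over $\O_{L,S}$, with a parameter $c$ and unknowns $t=(t_1,\ldots,t_m)$, $x=(x_1,\ldots,x_{m'})$, such that for every $n\in\N$:
\newline\indent - $\Sigma(\pi^n)$ has a solution $(t,x)\in\Lambda^m\times R^{m'}$ if and only if $n\in A$;
\newline\indent - no such solution has $t\in(L^*)^m$.
\end{thm}

Call a subset of $\Lambda^k$ \emph{definable} if it is a coordinate projection of the set of solutions in $\Lambda^m\times R^{m'}$ of a finite polynomial system over $\O_{L,S}$. Products, intersections and projections of definable sets are definable. An equation in $R$ is an equation at each finite place $w$ separately. In particular, a product vanishes exactly when one of its factors vanishes at each $w$, and this factor may depend on $w$.

\medskip
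\noindent\textbf{Choice of the parameters}

Put $U=\O_L^*$ and $\Gamma=\O_{L,S}^*$, and let $e$ be the number of roots of unity in $L$. The group $U$ has rank at least $2$. We choose the following data.
\begin{enumerate}
\item An odd prime $\ell\notin S_0$ which splits completely in $L$. Then $L_\lambda=\Q_\ell$ for all $\lambda\mid\ell$, and $\ell\nmid e$.
\item Two distinct primes $p_1,p_2\notin S_0$, unramified in $L$ and congruent to $1$ modulo $\ell$. Then $D=p_1p_2$ is a square in $\Z_\ell$.
\item Two units $\epsilon,\eta\in U$ which are linearly independent in $U/U^\ell$.
\end{enumerate}
Let $U_\ell=U\otimes\Z_\ell$ be the pro-$\ell$ factor of the profinite completion $\widehat U$. It is a free $\Z_\ell$-module, which we write multiplicatively, and it maps to $\Lambda$. For $\lambda\mid\ell$, its image in $L_\lambda^*$ is a closed subgroup of $1+\ell\Z_\ell$ containing $\epsilon^{\ell-1}\neq1$. This image is therefore open. Starting from a generator of a positive power of a prime ideal of $\O_K$ in $S$, and raising it to a suitable power, we obtain
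\begin{enumerate}
\item[(4)] an element $\pi\in\O_K\cap\O_{K,S}^*$ with $N_{L|\Q}(\pi)>1$ which lies in the image of $U_\ell\to L_\lambda^*$ for each $\lambda\mid\ell$.
\end{enumerate}

\begin{lem}\label{primes}
Let $k>1$ be a power of $\ell$ and $\phi:U_\ell\to\Z/k$ a homomorphism. There is a finite place $w\notin S$, $w\nmid\ell$, such that the pro-$\ell$ factor of $\O_w^*$ is cyclic of order $k$, and such that $U_\ell\to\O_w^*$ equals $\phi$ under a suitable identification of this factor with $\Z/k$.
\end{lem}

\begin{proof}
Fix an isomorphism $\Z/k\simeq\mu_k$ and view $\phi$ as an element of $\Hom(U,\mu_k)$. Put $L'=L(\mu_{\ell k})$ and $E=L'(U^{1/k})$. By Lemma \ref{kummer}, $U/U^k$ injects into $L'^*/L'^{*k}$. Hence $\Gal(E|L')=\Hom(U,\mu_k)$ by Kummer theory. As $\ell$ is unramified in $L$, we have $L'\neq L(\mu_k)$. So there is $\sigma\in\Gal(E|L(\mu_k))$ which is non-trivial on $L'$ and satisfies $\sigma(u^{1/k})=\phi(u)u^{1/k}$ for all $u\in U$.

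Choose $w\notin S$, $w\nmid\ell$, with Frobenius element $\sigma$ at some place of $E$ above it. Then $k$ is the exact power of $\ell$ dividing $Nw-1$, and $u^{(Nw-1)/k}\equiv\phi(u)$ modulo that place. The exponent $(Nw-1)/k$ kills the prime-to-$\ell$ part of the multiplicative group of the residue field and is invertible on its $\ell$-part. The lemma follows.
\end{proof}

In particular $U_\ell\to\Lambda$ is injective, and we regard $U_\ell$ as a subgroup of $\Lambda$.

\begin{prop}\label{Uell}
The subgroup $U_\ell\subset\Lambda$ is definable.
\end{prop}

\begin{proof}
Let $\Phi_\ell$ be the $\ell$-th cyclotomic polynomial. Let $V$ be the set of $t\in\Lambda$ for which
\begin{equation}\label{eqV}
(t-1)\,\Phi_\ell(x)\,(x^2-D)=0
\end{equation}
has a solution $x\in R$. We show that $U_\ell=\{t^e:t\in V\}$.

Let $t\in U_\ell$. If $w\nmid\ell$, then $t_w$ is a root of unity of $\ell$-power order, so either $t_w=1$ or $\Phi_\ell$ has a root in $\O_w$. If $w\mid\ell$, then $D$ is a square in $\O_w$. Thus $U_\ell\subset V$. As $\ell\nmid e$, every element of $U_\ell$ is the $e$-th power of an element of $V$.

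Conversely let $t\in V$. By \eqref{closure}, $t$ is the image of a pair $(\gamma,u)\in\Gamma\times\widehat U$. Put $\tilde t=\gamma u\in\widehat\Gamma$. For a finite place $w\notin S$, the map $\widehat\Gamma\to\O_w^*$ sends $\tilde t$ to $t_w$. Let $k$ be a power of a prime $q\neq\ell$. Choose $\gamma_k\in\Gamma$ with $\tilde t\in\gamma_k\widehat\Gamma^k$, and put
$$E=L(\mu_k,\gamma_k^{1/k}),\qquad E'=L(\mu_\ell,\sqrt D).$$
The extension $E|L$ is unramified outside $S$ and $q$. The group $\Gal(E'|L)=(\Z/\ell)^*\times\Z/2$ is generated by the inertia groups above $\ell$ and above either one of $p_1,p_2$. One of these two primes differs from $q$, so $E\cap E'=L$.

Let $\sigma\in\Gal(E|L(\mu_k))$. There is a finite place $w\notin S$, unramified in $EE'$, whose Frobenius is $\sigma$ on $E$ and is non-trivial on both $L(\mu_\ell)$ and $L(\sqrt D)$. At this place \eqref{eqV} forces $t_w=1$. So $\gamma_k$ is a $k$-th power in $L_w$. As $\mu_k\subset L_w$, we get $\sigma=1$. Hence $\gamma_k$ is a $k$-th power in $L(\mu_k)$, and $\gamma_k^e\in\Gamma\cap L^{*k}=\Gamma^k$ by Lemma \ref{kummer}.

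Thus $\tilde t^e\in\widehat\Gamma^k$ for all such $k$, which means that $\tilde t^e\in\Gamma\otimes\Z_\ell$. In particular, the class of $\gamma^e$ in the finitely generated free abelian group $\Gamma/U$ is divisible by all powers of $2$. So $\gamma\in U$, and $\tilde t^e\in\widehat U\cap(\Gamma\otimes\Z_\ell)=U_\ell$.
\end{proof}

For $z\in U_\ell$ write $\langle z\rangle=z^{\Z_\ell}$. The next statement is an $\ell$-adic form of the support problem. The proof is the Kummer-theoretic argument familiar from the work of C. Corrales-Rodrig\'a\~nez and R. Schoof \cite{CS}.

\begin{prop}\label{support}
Let $z,z'\in U_\ell$. Then $z'\in\langle z\rangle$ if and only if $z'-1\in(z-1)R$. In particular, this relation is definable.
\end{prop}

\begin{proof}
The ideal $(z-1)\prod_w\O_w$ of $\prod_w\O_w$ is compact and contains $z^\nu-1$ for all $\nu\in\N$. So it does for all $\nu\in\Z_\ell$.

Conversely, suppose that $z'-1\in(z-1)R$. Then $z_w=1$ implies $z'_w=1$ for every $w$. By Lemma \ref{primes}, every homomorphism $U_\ell\to\Z/\ell^j$ which kills $z$ also kills $z'$. By duality for finite $\Z/\ell^j$-modules, $z'\in\langle z\rangle U_\ell^{\ell^j}$ for all $j$. As $\langle z\rangle$ is closed, it contains $z'$.
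\end{proof}

We now recover multiplication from this relation. Obtaining multiplication from divisibility in a group of rank two is a device used by K. H. Kim and F. W. Roush \cite{KR}.

A \emph{frame} is a pair $(a,b)\in U_\ell\times U_\ell$ such that $a/\epsilon$ and $b/\eta$ are $\ell$-th powers in $R$. Frames form a definable set. The projections of $\epsilon$ and $\eta$ to $U_\ell$ form a frame, since the other factors of $\widehat U$ are $\ell$-divisible. By Lemma \ref{primes} with $k=\ell$, any frame has the same image as $(\epsilon,\eta)$ in $U_\ell/U_\ell^\ell$. So its two members are independent over $\Z_\ell$.

\begin{lem}\label{scalar}
The set of tuples $(a,b,a^\nu,z,z^\nu)$, with $(a,b)$ a frame, $z\in U_\ell$ and $\nu\in\Z_\ell$, is definable.
\end{lem}

\begin{proof}
Given a frame $(a,b)$ and $a',z,z'\in U_\ell$, require the existence of $b'\in U_\ell$ with
$$a'\in\langle a\rangle,\quad b'\in\langle b\rangle,\quad z'\in\langle z\rangle,\quad a'b'\in\langle ab\rangle,\quad a'z'\in\langle az\rangle,\quad b'z'\in\langle bz\rangle.$$
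These conditions hold for $(a',b',z')=(a^\nu,b^\nu,z^\nu)$. Conversely, assume that they hold, and write $a'=a^\nu$. If $u_1,u_2$ are independent and $u_1^{\nu_1}u_2^{\nu_2}\in\langle u_1u_2\rangle$, then $\nu_1=\nu_2$. This gives $b'=b^\nu$. If $z=1$, then $z'=1$. Otherwise $z$ is independent of at least one of $a$ and $b$, and the same observation gives $z'=z^\nu$.
\end{proof}

Call a subset $Y\subset\Z_\ell^k\times\Lambda^{k'}$ \emph{definable} if the set of tuples
$$(a,b,a^{\nu_1},\ldots,a^{\nu_k},t),\qquad(a,b)\text{ a frame},\quad(\nu,t)\in Y,$$
is definable. This class is again stable under products, intersections and projections. It contains $\{0\}$, $\{1\}$ and the graph of addition on $\Z_\ell$. By Lemma \ref{scalar}, applied with $z\in\langle a\rangle$, it contains the graph of multiplication. Hence every polynomial equation with integer coefficients cuts out a definable subset of $\Z_\ell^k$.

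\begin{lem}\label{exponential}
Let $\lambda\mid\ell$. The set of $(\nu,t)\in\Z_\ell\times\Lambda$ such that $t_\lambda=\pi^\nu$ in $L_\lambda$ is definable.
\end{lem}

\begin{proof}
Let $\varpi\in\O_L$ generate a positive power of the prime ideal $\lambda$. For $u,u'\in R$, the equation
\begin{equation}\label{oneplace}
(1+\varpi x)(u-u')=0
\end{equation}
has a solution $x\in R$ if and only if $u_\lambda=u'_\lambda$. Indeed, the first factor is a unit at $\lambda$, and it can be made zero at every other place. By the choice (4) of $\pi$, we have $t_\lambda=\pi^\nu$ if and only if there are $z,z'\in U_\ell$ with
$$z_\lambda=\pi,\qquad z'=z^\nu,\qquad z'_\lambda=t_\lambda.$$
These conditions are definable by \eqref{oneplace} and Lemma \ref{scalar}.
\end{proof}

\begin{prop}\label{integers}
The subset $\Z\subset\Z_\ell$ is definable.
\end{prop}

\begin{proof}
By Lemma \ref{exponential}, the set
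$$H=\{\nu\in\Z_\ell:\ \text{there is }t\in\Lambda\text{ with }t_\lambda=\pi^\nu\text{ for all }\lambda\mid\ell\}$$
is definable. It is an additive subgroup, and it contains $\Z$ because $\pi\in\Lambda$. Put $\theta=N_{L|\Q}(\pi)$, an integer greater than $1$ which lies in $1+\ell\Z_\ell$. For $\nu\in H$, multiplying the equalities $t_\lambda=\pi^\nu$ in $\Q_\ell$ and using \eqref{norm}, we find
$$\theta^\nu=\prod_{\lambda\mid\ell}t_\lambda\in\Z[1/S_0]^*.$$
The homomorphism $\nu\mapsto\theta^\nu$ is injective. So $H$ is finitely generated, say of rank $\rho$, and $H\cap\Q=h^{-1}\Z$ for some integer $h\geq1$. By Theorem \ref{mahler}, every element of $H$ which is algebraic over $\Q$ is rational.

Consider the definable set
$$Y=\{\nu\in\Z_\ell:\ \nu,\nu^2,\ldots,\nu^\rho\in H\}.$$
For $\nu\in Y$, the $\rho+1$ elements $1,\nu,\ldots,\nu^\rho$ of $H$ are linearly dependent over $\Z$. So $\nu$ is algebraic, hence rational. Thus $\Z\subset Y\subset h^{-1}\Z$, and
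$$\Z=\{h\nu+i:\ \nu\in Y,\ i\in\Z_\ell,\ i(i-1)\cdots(i-h+1)=0\}$$
is definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{system}]
Take $Q$ as in Theorem \ref{dprm} and fix $\lambda\mid\ell$. Consider the following condition on $c\in\Lambda$: there exist $\nu_0\in\Z_\ell$ and $\nu_1,\ldots,\nu_k\in\Z$ such that
$$c_\lambda=\pi^{\nu_0}\qquad\text{and}\qquad Q(\nu_0,\nu_1,\ldots,\nu_k)=0.$$
By Lemma \ref{exponential} and Proposition \ref{integers}, it is equivalent to the solubility of a system $\Sigma(c)$ whose unknowns in $\Lambda$ include a frame $(a,b)$. For $c=\pi^n$ the first equality says that $\nu_0=n$. This proves the first assertion.

In any solution we have $a\neq1$, while $a_w=1$ at every finite place $w\nmid\ell$ with $\mu_\ell\not\subset L_w$. Such places exist, so $a\notin L^*$.
\end{proof}

\section{Varieties with undecidable Brauer\textendash Manin obstruction}\label{geometry}
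The scheme defined by $\Sigma(\pi^n)$ need not be smooth or irreducible, and we do not know its Brauer group. We therefore place it inside a smooth variety, as a fiber over a base whose \BM set is a single point away from the archimedean places.

Poonen \cite{Poonen} introduced the use of a base with few points to isolate a fiber whose Brauer classes do not extend to the total space. Y. Harpaz and A. Skorobogatov \cite{HS} applied it with a singular fiber. The functoriality argument which confines the whole \BM set to that fiber is used, for example, by Y. Liang \cite[Proposition 4.4]{Liang}.

\subsection{The base curve}

\begin{lem}\label{base}
There is an integer $J\geq1$ with the following property: if $s\in R_K$ and $1+js\in\Lambda_K$ for $j=1,\ldots,J$, then $s=0$.
\end{lem}

\begin{proof}
Let $d=[K:\Q]$. Let $\mathcal P_J$ be the set of polynomials $P\in\Q[Z]$ of degree at most $d$ such that $P(0)=1$ and $P(1),\ldots,P(J)\in\Z[1/S_0]^*$. Theorem \ref{hyperplanes}, applied to the linear forms $P\mapsto P(j)$, shows that $\mathcal P_{2d}$ is finite. The values of a non-constant polynomial at the positive integers involve infinitely many primes. So we can choose $J\geq2d$ with $\mathcal P_J=\{1\}$.

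Let $s$ be as in the statement. Then $P(Z)=N_{K|\Q}(1+Zs)$ is a polynomial of degree at most $d$ whose coefficients are finite ad\`eles of $\Q$. By \eqref{norm}, its values at $0,1,\ldots,J$ lie in $\Z[1/S_0]^*$. By interpolation its coefficients are rational, so $P\in\mathcal P_J$ and $P=1$. For every prime $p$, multiplication by $s$ on the product of fields $K\otimes\Q_p$ is thus nilpotent. Hence $s=0$.
\end{proof}

Put
$$\kappa=(J+1)!,\qquad g(s)=\prod_{j=1}^J(1+j\kappa s).$$
Let $B\subset\Aff^1_K$ be the curve $g\neq0$, and let $B^\circ=B\setminus\{0\}$.

\subsection{The construction}\label{construction}
Let $\Sigma(c)$ be the system of Theorem \ref{system}. A basis of $\O_L$ over $\O_K$ is also a basis of $R$ over $R_K$. Write the unknowns $t_j$ and $x_j$ in this basis, and let $c$ range over $\O_K$. Then $\Sigma(c)$ becomes a system
$$F_1(c,t,x)=\cdots=F_r(c,t,x)=0$$
with coefficients in $\O_{K,S}$. Introduce further variables $s,y_1,\ldots,y_r$, and put
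\begin{equation}\label{polynomial}
f(c,t,x,s,y)=g(s)\prod_{i=1}^rg\bigl(F_i(c,t,x)-sy_i\bigr)\prod_{j=1}^mN_{L|K}(t_j).
\end{equation}

Fix $n\in\N$, substitute $c=\pi^n$, and drop $c$ from the notation. Let $\X=\X_n$ be the open subscheme of affine space over $\O_{K,S}$ on which $f$ is invertible. Its generic fiber $X$ is an open subset of
$$T\times W\times\Aff^1\times\Aff^r,\qquad T=(\Res_{L|K}\Gm)^m,\quad W=\Res_{L|K}\Aff^{m'}.$$
As $g(0)=1$, there is a morphism
$$\iota:T\times W\times B^\circ\to X,\qquad(t,x,s)\mapsto\bigl(t,x,s,F_1(t,x)/s,\ldots,F_r(t,x)/s\bigr).$$

\begin{prop}\label{local}
The set $\X(\A_{K,S})$ is non-empty.
\end{prop}

\begin{proof}
For $v\in S\cup\infty_K$, take the point $\iota(1,0,1)$. For any other $v$, the point $\iota(1,0,s)$ lies in $\X(\O_v)$ as soon as $s$ and $g(s)$ are units of $\O_v$. If $v\mid\kappa$, take $s=1$. Otherwise the residue field has at least $J+2$ elements, so it contains a non-zero element which is not a root of $g$.
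\end{proof}

\subsection{The \BM set}

\begin{prop}\label{sound}
Let $(P_v)\in\X(\A_{K,S})^{\Br_1}$, with finite part $(t,x,s,y)$. Then $(t,x)$ is a solution of $\Sigma(\pi^n)$ in $\Lambda^m\times R^{m'}$.
\end{prop}

\begin{proof}
All the coordinates lie in $R_K$, and $f$ takes a value in $R_K^*$. So each factor of $f$ takes a value in $R_K^*$. In particular $t\in(R^*)^m$. Functoriality for the projection $X\to T$ and Proposition \ref{torus}(1) give $t\in\Lambda^m$.

Each function $1+j\kappa s$ is a morphism $X\to\Gm$. In the same way we get $1+j\kappa s\in\Lambda_K$ for $j=1,\ldots,J$. By Lemma \ref{base}, $\kappa s=0$, so $s=0$. The same argument applies to the functions $F_i-sy_i$ and shows that they vanish too. Hence $F_i(t,x)=0$ for all $i$.
\end{proof}

For the converse, let $(t,x)\in(R^*)^m\times R^{m'}$ be any solution of $\Sigma(\pi^n)$. Define a point $P(t,x)=(P_v)$ of $\X(\A_{K,S})$ by
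$$P_v=(t_v,x_v,0,0)\quad(v\notin\infty_K),\qquad P_v=\iota(1,0,1)\quad(v\in\infty_K).$$
Extend $t$ to an adelic point of $T$ by putting $t_v=1$ for $v\in\infty_K$.

\begin{lem}\label{specialisation}
For every $\alpha\in\Br(X)$ there is $\alpha_0\in\Br(T)$ such that, for all solutions $(t,x)$ as above and all places $v$, we have $\alpha(P_v)=\alpha_0(t_v)$ in $\Br(K_v)$.
\end{lem}

\begin{proof}
The variety $W$ is an affine space and the characteristic is zero. So $\iota^*\alpha$ is the pull-back of a class $\beta\in\Br(T\times B^\circ)$ \cite[\S6.1]{CTS}. Purity along the smooth divisor $T\times\{0\}$ gives an exact sequence \cite[\S3.7]{CTS}
$$0\to\Br(T\times B)\to\Br(T\times B^\circ)\to H^1(T,\Q/\Z).$$
For $\chi\in H^1(T,\Q/\Z)$, the residue of the cyclic algebra $(\chi,s)$ is $\chi$, up to a fixed sign. We can therefore write
$$\beta=\beta'+(\chi,s),\qquad\beta'\in\Br(T\times B),\quad\chi\in H^1(T,\Q/\Z).$$
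Let $k$ be the order of $\chi$, and let $\alpha_0$ be the restriction of $\beta'$ to $T\times\{0\}$.

Let $v$ be finite. Since $F_i(t_v,x_v)=0$ for all $i$, we have $\iota(t_v,x_v,s)=(t_v,x_v,s,0)$. This point tends to $P_v$ in $X(K_v)$ as $s$ tends to $0$. Take for $s$ a sufficiently small non-zero $k$-th power in $K_v$. Then $(\chi,s)$ vanishes at $(t_v,s)$. By local constancy,
$$\alpha(P_v)=\beta(t_v,s)=\beta'(t_v,s)=\beta'(t_v,0)=\alpha_0(t_v).$$

Let $v$ be archimedean. Then $\alpha(P_v)=\beta(1,1)=\beta'(1,1)$. The segment $[0,1]$ lies in $B(K_v)$ and is connected, so $\beta'(1,1)=\beta'(1,0)=\alpha_0(1)$.
\end{proof}

\begin{prop}\label{complete}
If $(t,x)\in\Lambda^m\times R^{m'}$ is a solution of $\Sigma(\pi^n)$, then $P(t,x)\in\X(\A_{K,S})^{\Br}$.
\end{prop}

\begin{proof}
By Lemma \ref{specialisation}, the pairing of $P(t,x)$ with $\alpha$ equals the pairing of $t$ with $\alpha_0$. As $L$ is totally imaginary, this is zero by Proposition \ref{torus}(2).
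\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $K$ be a number field, $S$ a non-empty finite set of finite places, and $A\subset\N$ a recursively enumerable set. The schemes $\X_n$ of \S\ref{construction} have the following properties:
\newline\indent - $\X_n(\A_{K,S})\neq\emptyset$ and $\X_n(\O_{K,S})=\emptyset$;
\newline\indent - if $n\in A$, then $\X_n(\A_{K,S})^{\Br}\neq\emptyset$;
\newline\indent - if $n\notin A$, then $\X_n(\A_{K,S})^{\Br_1}=\emptyset$.
\newline In particular, Question \ref{mainquestion} has a negative answer for this $K$ and $S$.
\end{thm}

\begin{proof}
Local points exist by Proposition \ref{local}. By Proposition \ref{sound}, a point of $\X_n(\O_{K,S})$ would give a solution of $\Sigma(\pi^n)$ with $t\in(L^*)^m$, contrary to Theorem \ref{system}. The second and third assertions follow from Theorem \ref{system}, combined with Propositions \ref{complete} and \ref{sound} respectively.

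Finally, take $A$ recursively enumerable but not recursive. The equation of $\X_n$ is obtained by substituting $\pi^n$ into the fixed polynomial \eqref{polynomial}. So an algorithm as in Question \ref{mainquestion} would decide membership in $A$.
\end{proof}

\begin{rem}
The same family shows that the algebraic \BM obstruction is undecidable. So the result does not come from any difficulty in computing transcendental Brauer classes.
\end{rem}

\subsection{Explicit parameters over $\Z[1/2]$}
Let $K=\Q$ and $S=\{2\}$. In \S\ref{arithmetic} we may take
$$L=\Q(\zeta_7),\quad\ell=29,\quad D=59\cdot233,\quad\epsilon=1+\zeta_7,\quad\eta=1+\zeta_7+\zeta_7^2,$$
and for $\pi$ a suitable power of $2$. In the proof of Proposition \ref{integers}, both $\theta$ and $\theta^\nu$ are then powers of $2$ up to sign. So $H\subset\Q$, without Theorem \ref{mahler}.

In Lemma \ref{base} we may take $J=3$. Indeed, here $\Lambda_\Q=\pm2^\Z$. If $1+s$ and $1+2s$ lie in this group, the identity $2(1+s)-(1+2s)=1$ forces $s\in\{0,-3/2,-3/4\}$. For the last two values, $1+3s$ equals $-7/2$ and $-5/4$. Thus
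$$g(s)=(1+24s)(1+48s)(1+72s).$$

\section{Remarks on related questions}

\subsection{Finite sets of Brauer classes}
One might try to certify an obstruction by searching for finitely many classes which cause it. In our family this search can be made to fail for every $n$.

\begin{prop}\label{finite}
The family in Theorem \ref{main} can be chosen so that, for every $n$ and every finite subset of $\Br(X_n)$, some point of $\X_n(\A_{K,S})$ is orthogonal to that subset.
\end{prop}

\begin{proof}
Replace $Q$ by $(\nu_{k+1}^2-D)\,Q$, where $\nu_{k+1}$ is a new integer unknown. This does not change $A$, but the equation now has a solution in $\Z_\ell^{k+1}$ for every $n$. Write each coordinate of such a solution as $h\nu+i$ with $\nu\in\Z_\ell$ and $0\leq i<h$. All the conditions of $\Sigma(\pi^n)$ can then be met, except possibly those asserting that certain elements $\mu\in\Z_\ell$ lie in $H$.

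The unknown which witnesses $\mu\in H$ occurs only in equations of the form \eqref{oneplace}, prescribing its components above $\ell$. Choose an integer $\mu'$ which is $\ell$-adically close to $\mu$. Give this unknown the value $\pi^\mu$ above $\ell$ and $\pi^{\mu'}$ elsewhere. We obtain a solution $(t,x)\in(R^*)^m\times R^{m'}$. The point $t$ agrees with a point $t'\in\Lambda^m$ away from $\ell$, and is as close to it as we wish above $\ell$.

Each class of $\Br(T)$ is uniformly locally constant on the compact set of points of $T$ with unit coordinates above $\ell$. For a sufficiently good approximation, $t$ and $t'$ thus have the same pairing with finitely many given classes $\alpha_0$. This pairing is zero by Proposition \ref{torus}(2). We conclude by Lemma \ref{specialisation}.
\end{proof}

\subsection{Skolem's conjecture}
A form of Skolem's conjecture, related to \cite{HV}, predicts that a polynomial system \emph{all} of whose unknowns lie in $\Lambda$ is soluble only if it has a solution in $S$-units. Theorem \ref{system} does not contradict this prediction. It shows that the analogous statement fails, and that solubility is undecidable, once unknowns in $R$ are allowed as well.

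\subsection{A related question}\label{compact}
Suppose that $\X$ is proper or that $S=\emptyset$. Then $\X(\A_{K,S})$ becomes compact after each archimedean factor is replaced by its set of connected components. An empty \BM set is therefore always caused by finitely many classes, in contrast with Proposition \ref{finite}. Our argument breaks down when $S=\emptyset$ because it needs the $S$-unit $\pi$ of norm greater than $1$. Without it, \S\ref{arithmetic} still produces the ring $\Z_\ell$, but no longer its subring $\Z$.

\begin{ques}
Is there an algorithm which decides whether a smooth projective variety over a number field has empty \BM set?
\end{ques}

\end{document}
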